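\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Surface group representations in the Calkin algebra}
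\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a homomorphism from the fundamental group of a closed orientable surface of genus at least two to the unitary group of the Calkin algebra lifts to a unitary representation. In contrast with Brown--Douglas--Fillmore theory for the torus, the Fredholm indices of the generators are the only obstruction. We deduce this from a perturbation theorem: on an infinite-dimensional Hilbert space the product of commutators map is uniformly open, and compact changes in its value can be realized by compact changes in its arguments. In particular, every approximate representation on such a space is close in norm to a true one.
\end{abstract}

\maketitle

\section{Introduction}

Operators which satisfy a relation modulo compact operators need not have compact perturbations which satisfy it exactly. The classical instance is commutativity. Let $H$ be a separable infinite-dimensional complex Hilbert space, let $\K\subset\B(H)$ be the ideal of compact operators, and let $\cQ=\B(H)/\K$ be the Calkin algebra. By the theory of Brown, Douglas and Fillmore \cite{BDF}, two commuting unitaries in $\cQ$ lift to commuting unitaries precisely when a class in the odd $K$-homology of their joint spectrum vanishes. This can amount to infinitely many index conditions, and it is not enough that the two unitaries have index zero. A commuting pair is a representation of the fundamental group of the torus. In this paper we solve the same lifting problem for a closed orientable surface $X$ of genus $g\ge2$.

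For such a surface the general theory of extensions gives only stable information. A homomorphism $\rho\colon\pi_1(X)\to\U(\cQ)$ defines an extension of the full group $C^*$-algebra, and the vanishing of its class means that $\rho$ lifts after a true representation has been added to it. Voiculescu's theorem \cite{V76} removes the extra summand when $\rho$ is faithful on the full group $C^*$-algebra. That hypothesis fails, for instance, whenever $\rho$ has non-trivial kernel or factors through the reduced algebra, and the torus shows that the extra summand cannot be removed for formal reasons.

There is a parallel history for relations which hold up to a small error in norm. Voiculescu \cite{V83} and Kazhdan \cite{Kazhdan} found unitary matrices which almost satisfy the surface relation, in genus one and in higher genus respectively, and are far from all exact solutions. The obstruction is a winding number; it has been extended to many other groups in \cite{ESS,Dadarlat}. For the torus it is the only obstruction among matrices \cite{GL,ELP}, while on $H$ an index obstruction appears \cite{BO}. The closest earlier result in higher genus that we know is due to Willett \cite{Willett}. It gives approximation of matrices when the obstruction vanishes, again after the addition of a representation. Our results concern operators on $H$, and nothing is added to them.

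Two features of genus $g\ge2$ are responsible for the difference from the torus. First, the trivial representation on $H$ has arbitrarily small deformations in which a defect in the relation can be carried off to infinity. We call these sinks. They are non-amenable in the sense of Bekka \cite{Bekka}, and they play the part of the Ponzi schemes of Block and Weinberger \cite{BW}. Second, an arbitrary tuple of unitaries can be joined to a sink. A functional which obstructs the linearized equation makes the direct sum a critical point of a real function, and we show that the Hessian takes both signs in the directions which couple the summands. The same device excludes direct sums as local minima in the Morse theory of Higgs bundles; see Hitchin \cite[\S8]{Hitchin} and Bradlow, Garc\'ia-Prada and Gothen \cite[\S5]{BGG}. In finite rank the coupling directions come from Riemann--Roch. Here there are no dimensions to count, and a spectral argument is used instead.

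The paper is arranged as follows. Section \ref{sec:def} contains the deformation theory of the map
\[
c(u_1,\dots,u_{2g})=[u_1,u_2]\cdots[u_{2g-1},u_{2g}],\qquad [a,b]=aba^{-1}b^{-1}.
\]
Sinks are introduced in Section \ref{sec:sinks}, and the coupling argument occupies Section \ref{sec:coupling}. These three sections take place in an arbitrary unital $C^*$-algebra. In Section \ref{sec:open} we return to $\B(H)$ and prove the following.

\begin{theorem}\label{thm:open}
Let $g\ge2$. For every $r>0$ there is $\delta>0$ with the following property. If $u\in\U(H)^{2g}$ and $w\in\U(H)$ satisfy $\norm{c(u)-w}\le\delta$, then there is $u'\in\U(H)^{2g}$ with
\[
c(u')=w\qquad\text{and}\qquad\max_j\norm{u'_j-u_j}<r.
\]
If $c(u)-w$ is compact, then $u'$ can be chosen so that every $u'_j-u_j$ is compact.
\end{theorem}

For $w=1$ this says that approximate representations of $\pi_1(X)$ on $H$ are always close to true ones. In Section \ref{sec:calkin} we use the last assertion to obtain the lifting theorem.

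\begin{theorem}\label{thm:lift}
Let $X$ be a closed orientable surface of genus $g\ge2$. A homomorphism $\rho\colon\pi_1(X)\to\U(\cQ)$ lifts to a homomorphism $\pi_1(X)\to\U(H)$ if and only if the images of the $2g$ standard generators have Fredholm index zero.
\end{theorem}

Section \ref{sec:torus} shows that both theorems are false for $g=1$. The Appendix contains the two facts about compact operators that are needed in Section \ref{sec:open}.

\section{Unitary tuples and their deformations}\label{sec:def}

\subsection{Conventions}
Until Section \ref{sec:torus} we fix $g\ge2$. Let $B$ be a unital $C^*$-algebra. A \textbf{tuple} in $B$ is an element of $\U(B)^{2g}$. Direct sums, tensor products and homomorphisms are applied to tuples entry by entry, and the norm of a finite sequence of elements is the largest norm of an entry. The logarithm of a unitary close to $1$ is the principal one. Inner products are linear in the second variable.

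\subsection{Deformation theory}
Only the first four entries of a tuple $u$ will be deformed. Put $c_1=[u_1,u_2]$, $m_1=u_1u_2$ and $m_2=c_1u_3u_4$, and define unitaries $p_j=p_j(u)$ by
\begin{equation}\label{eq:p}
p_1=m_1u_2m_1^{-1},\quad p_2=m_1u_1^{-1}m_1^{-1},\quad
p_3=m_2u_4m_2^{-1},\quad p_4=m_2u_3^{-1}m_2^{-1}.
\end{equation}
Let $(\gamma_1,\dots,\gamma_4)=(1,u_1,c_1,c_1u_3)$. For $x\in B^4$ with skew-adjoint entries, let $u[x]$ be the tuple obtained from $u$ by replacing $u_j$ with $\gamma_j^{-1}e^{x_j}\gamma_ju_j$ for $j\le4$. Then $\norm{u[x]-u}\le\norm x$.

\begin{definition}\label{def:D}
Let $E$ be a vector space with four linear automorphisms $P_1,\dots,P_4$. For $x\in E^4$ set
\begin{gather*}
(\zeta_1(x),\dots,\zeta_8(x))=(x_1,\ x_2,\ -P_1x_1,\ -P_2x_2,\ x_3,\ x_4,\ -P_3x_3,\ -P_4x_4),\\
Dx=\sum_{k=1}^8\zeta_k(x)=\sum_{j=1}^4(1-P_j)x_j .
\end{gather*}
We call $x$ a \textbf{cocycle} if $Dx=0$.
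\end{definition}

Given two tuples $u,v$ in $B$, we write $D_{v,u}$ for the map $D$ associated with $E=B$ and
\begin{equation}\label{eq:action}
P_jz=p_j(v)\,z\,p_j(u)^*.
\end{equation}
When $v=u$ we write $D_u$, and we put
\[
Q_u(x)=\tfrac12\sum_{k<l}\bigl(\zeta_k(x)\zeta_l(x)-\zeta_l(x)\zeta_k(x)\bigr).
\]
The map $D_u$ commutes with taking adjoints. If $c(u)=1$, then $D_u$ and $Q_u$ are the usual coboundary and cup product obstruction for deformations of a representation \cite{Goldman}. We do not assume that $c(u)=1$.

\begin{lemma}\label{lem:BCH}
For small skew-adjoint $x\in B^4$ we have, with absolute constants,
\[
\log\bigl(c(u[x])\,c(u)^{-1}\bigr)=D_ux+Q_u(x)+O(\norm x^3).
\]
\end{lemma}

\begin{proof}
Moving the exponentials to the left gives
\[
[\,e^{x_1}u_1,\ u_1^{-1}e^{x_2}u_1u_2\,]=e^{x_1}e^{x_2}e^{-p_1x_1p_1^*}e^{-p_2x_2p_2^*}\,c_1 .
\]
The same identity for the second commutator, conjugated by $c_1$, yields
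$c(u[x])=e^{\zeta_1(x)}\cdots e^{\zeta_8(x)}c(u)$. Now apply the Baker--Campbell--Hausdorff formula.
\end{proof}

\subsection{Direct sums}
Let $u,v$ be tuples in $B$, so that $u\oplus v$ is a tuple in $M_2(B)$. To $z\in B^4$ we associate the skew-adjoint element $Z\in M_2(B)^4$ with entries
\begin{equation}\label{eq:Z}
Z_j=\begin{pmatrix}0&-z_j^*\\ z_j&0\end{pmatrix}.
\end{equation}
Each $\zeta_k(Z)$ has the same form, with lower left entry $\zeta_k(z)$ computed from \eqref{eq:action}. Hence $D_{u\oplus v}Z=0$ if and only if $D_{v,u}z=0$. Multiplying matrices, we find
\begin{equation}\label{eq:Omega}
Q_{u\oplus v}(Z)=\begin{pmatrix}-i\,\Omega(z)&0\\0&\Theta(z)\end{pmatrix},
\qquad
\Omega(z)=\sum_{k<l}\im\bigl(\zeta_k(z)^*\zeta_l(z)\bigr),
\end{equation}
where $\im b=(b-b^*)/2i$, and $\Theta(z)$ is skew-adjoint with $\norm{\Theta(z)}\le28\norm z^2$.

\section{Sinks}\label{sec:sinks}

\subsection{Definition and basic example}

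\begin{definition}\label{def:sink}
Let $0<\eps\le1$. A tuple $v$ in $B$ is an \textbf{$\eps$-sink} if there are self-adjoint contractions $h_3,h_4\in B$ such that
\[
\sum_{j=3,4}\bigl(h_j-p_j(v)h_jp_j(v)^*\bigr)\ge\eps .
\]
\end{definition}

The reduced words $p_3,p_4$ have length at most $13$. A tuple within $\eps/104$ of an $\eps$-sink is therefore an $\eps/2$-sink.

\begin{lemma}\label{lem:sigma}
There is a norm-continuous path $\sigma(t)$, $0\le t\le1/16$, of tuples in $\B(\ell^2)$ such that $c(\sigma(t))=1$ and $\norm{\sigma(t)-1}\le t$, and such that $u\otimes\sigma(t)$ is a $t/4$-sink for every tuple $u$ and every $t>0$.
\end{lemma}

\begin{proof}
Let $s_1,s_2$ be isometries with orthogonal ranges, and write $s_j=a_j+ib_j$ with $a_j,b_j$ self-adjoint contractions. Then
\[
2i\sum_j(a_jb_j-b_ja_j)=\sum_j(s_j^*s_j-s_js_j^*)\ge1 .
\]
By Taylor's formula, for $0\le t\le1/16$,
\[
\sum_j\bigl(b_j-e^{-ita_j}b_je^{ita_j}\bigr)\ge t/2-4t^2\ge t/4 .
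\]
Set $\sigma(t)=(e^{-ita_1},e^{ita_2},e^{ita_2},e^{-ita_1},1,\dots,1)$. The first two commutators are inverse to each other, so $c(\sigma(t))=1$. Let $m_2$ be formed from $\sigma(t)$. By \eqref{eq:p}, the elements $h_3=1\otimes m_2b_1m_2^{-1}$ and $h_4=1\otimes m_2b_2m_2^{-1}$ satisfy Definition \ref{def:sink} for $u\otimes\sigma(t)$.
\end{proof}

\subsection{The linearized equation}
Call a functional on $B$ \textbf{$u$-invariant} if it is invariant under $\Ad p_j(u)$ for $j=1,\dots,4$. If $\varphi$ is positive and $u$-invariant, then the maps \eqref{eq:action} preserve the seminorm $\norm z_\varphi=\varphi(z^*z)^{1/2}$, whatever $v$ is.

\begin{proposition}\label{prop:R}
Let $v$ be an $\eps$-sink and let $u$ be any tuple in $B$. There is a linear map $R\colon B\to0\oplus0\oplus B\oplus B$ such that $D_{v,u}R=\mathrm{id}$ and
\[
\norm{Rz}\le36\eps^{-2}\norm z,\qquad\norm{Rz}_\varphi\le36\eps^{-2}\norm z_\varphi
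\]
for all $z\in B$ and all positive $u$-invariant functionals $\varphi$.
\end{proposition}

\begin{proof}
Take $h_3,h_4$ as in Definition \ref{def:sink}, and put $h_j'=p_j(v)h_jp_j(v)^*$ and $\tau=\eps/18$. Define
\[
Sz=\bigl(0,\ 0,\ (\tfrac13+\tau h_3)z,\ (\tfrac13+\tau h_4)z\bigr),\qquad T=\mathrm{id}-D_{v,u}S .
\]
Since $P_j(h_jz)=h_j'P_jz$, we have
\[
Tz=\tfrac13(z+P_3z+P_4z)-\tau\sum_{j=3,4}(h_jz-h_j'P_jz).
\]

Consider a unital representation of $B$ on a Hilbert space, three vectors $\xi_0,\xi_3,\xi_4$ of norm at most one, and the vector
\[
\xi=\tfrac13(\xi_0+\xi_3+\xi_4)-\tau\sum_{j=3,4}(h_j\xi_0-h_j'\xi_j).
\]
Let $\eta$ be a unit vector and put $d^2=\sum_{j=0,3,4}\norm{\xi_j-\eta}^2$. We have $\re\ip\eta{\xi_j}\le1-\frac12\norm{\xi_j-\eta}^2$. In the second term of $\xi$, replacing $\xi_0,\xi_3,\xi_4$ by $\eta$ causes an error of norm at most $\sqrt6\,\tau d$. Thus
\[
\re\ip\eta\xi\le1-\tfrac16d^2-\tau\eps+\sqrt6\,\tau d\le1-\tau\eps+9\tau^2=1-\eps^2/36,
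\]
and so $\norm\xi\le1-\eps^2/36$.

Apply this in a faithful representation to the images of a unit vector under $z,P_3z,P_4z$, where $\norm z\le1$. It gives $\norm T\le1-\eps^2/36$. Applying it in the GNS representation of $\varphi$ to the classes of $z,P_3z,P_4z$ gives the same bound for $\norm\cdot_\varphi$. The map $S$ is contractive in both senses, so $R=S\sum_{n\ge0}T^n$ has the stated properties.
\end{proof}

\begin{corollary}\label{cor:IFT}
There are $\delta_1,C_1>0$, depending only on $\eps$, with the following property. If $v$ is an $\eps$-sink and $w\in\U(B)$ satisfies $\norm{w-c(v)}\le\delta\le\delta_1$, then there is an $\eps/2$-sink $v'$ with $c(v')=w$ and $\norm{v'-v}\le C_1\delta$.
\end{corollary}

\begin{proof}
Take $u=v$ in Proposition \ref{prop:R}. For skew-adjoint $F$ let $R'F$ be the skew-adjoint part of $RF$, so that $D_vR'F=F$. The map
\[
F\longmapsto\log\bigl(c(v[R'F])\,c(v)^{-1}\bigr)
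\]
is smooth on a ball about $0$ in the space of skew-adjoint elements. It fixes $0$, and its derivative there is the identity. The radius of the ball and a bound for the second derivative can be chosen to depend only on $\eps$. The inverse function theorem now gives $v'$, which is an $\eps/2$-sink if $C_1\delta_1\le\eps/104$.
\end{proof}

\section{Deformations of a tuple with a sink}\label{sec:coupling}

\subsection{The second order equation and lifting of paths}
For a general tuple $u$ the map $D_u$ is far from surjective; it is zero if $u$ is trivial. The next result shows that in the presence of a sink the quadratic term supplies what is missing.

\begin{theorem}\label{thm:second}
For each $\eps$ there is a constant $M$ with the following property. Let $u$ be a tuple in a unital $C^*$-algebra $B$, and let $v$ be an $\eps$-sink in $B$ which commutes with two isometries of $B$ with orthogonal ranges. For every skew-adjoint contraction $F\in B$ there are skew-adjoint $Z,Y\in M_2(B)^4$ of norm at most $M$ such that
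\[
D_{u\oplus v}Z=0,\qquad\norm{D_{u\oplus v}Y+Q_{u\oplus v}(Z)-F\oplus0}\le\tfrac14 .
\]
\end{theorem}

We postpone the proof to Section \ref{sec:proofsecond} and first use the theorem to solve the non-linear equation.

Suppose that $B$ contains a unital copy $\cN$ of $\B(\ell^2)$. A projection $f\in\cN$ is \textbf{proper} if both $f$ and $1-f$ have infinite rank. If $b\in B$ commutes with $\cN$, we say that $a\in B$ \textbf{agrees with $b$ on $f$} when $af=fa=bf$, and similarly for tuples. In that case $a$ also agrees with $b$ on every smaller projection of $\cN$.

\begin{theorem}\label{thm:path}
There are $\delta_2,C_2>0$, depending only on $\eps$, with the following property. Let $v$ be an $\eps$-sink commuting with $\cN$, and let $u$ be a tuple which agrees with $v$ on a proper projection $f$. Let $w(s)$, $0\le s\le1$, be a continuous path of unitaries which agree with $c(v)$ on $f$, such that
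\[
w(0)=c(u),\qquad\norm{w(s)-w(0)}\le\delta\le\delta_2 .
\]
Then there is a continuous path of tuples $u(s)$ with $u(0)=u$, $c(u(s))=w(s)$ and $\norm{u(s)-u}\le C_2\sqrt\delta$.
\end{theorem}

\begin{proof}
We work in $B'=C([0,1],B)$, which contains $B$ as the constant functions. Choose proper projections $f=f_0\ge f_1\ge\cdots$ such that every $f_n-f_{n+1}$ has infinite rank. We construct tuples $u^{(n)}$ in $B'$, starting with $u^{(0)}=u$, such that $u^{(n)}(0)=u$, the tuple $u^{(n)}$ agrees with $v$ on $f_n$, and
\[
F_n=\log\bigl(w\,c(u^{(n)})^{-1}\bigr)\quad\text{satisfies}\quad\norm{F_n}\le2^{1-n}\delta .
\]

Suppose that $u^{(n)}$ is given. If $F_n=0$ we stop. Otherwise write $F_n=\lambda G$, where
\[
\lambda(s)=\norm{F_n}^{1/2}\norm{F_n(s)}^{1/2}
\]
and $G(s)=0$ wherever $F_n(s)=0$. Then $G$ is a skew-adjoint contraction in $B'$, and we have $Gf_n=0$, $\lambda(0)=0$ and $\lambda\le\norm{F_n}$.

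Let $r_1,r_2\in\cN$ be isometries with range projections $1-f_n$ and $f_n-f_{n+1}$. The map $(b_{ij})\mapsto\sum r_ib_{ij}r_j^*$ identifies $M_2(B')$ with the corner $(1-f_{n+1})B'(1-f_{n+1})$. In this corner $u^{(n)}$ becomes $r_1^*u^{(n)}r_1\oplus v$, and $G$ becomes $r_1^*Gr_1\oplus0$. Let $Z,Y$ be the elements of the corner given by Theorem \ref{thm:second}, and put
\[
u^{(n+1)}=u^{(n)}\bigl[\sqrt\lambda\,Z+\lambda Y\bigr].
\]
This tuple agrees with $v$ on $f_{n+1}$ and equals $u$ at $s=0$. By Lemma \ref{lem:BCH},
\[
c(u^{(n+1)})\,c(u^{(n)})^{-1}=e^{F_n+E_n},\qquad\norm{E_n}\le\tfrac14\norm{F_n}+O(\norm{F_n}^{3/2}),
\]
where the implied constant depends only on $M$. Hence $e^{F_{n+1}}=e^{F_n}e^{-F_n-E_n}$, which gives $\norm{F_{n+1}}\le\frac12\norm{F_n}$ if $\delta_2$ is small enough.

Finally, $\norm{u^{(n+1)}-u^{(n)}}\le2M\norm{F_n}^{1/2}$. The sequence therefore converges in $B'$, and its limit is the required path.
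\end{proof}

\subsection{The sign of the cup product}
The following lemma takes the place of Riemann--Roch. The division into cases according to the spectrum of one unitary is the one used to show that a non-abelian free group has non-zero first cohomology in every unitary representation \cite{Guichardet}. We need in addition to control a sign.

\begin{lemma}\label{lem:sign}
Let $P_1,\dots,P_4$ be unitary operators on a complex Hilbert space $E\ne0$, and suppose that $(1-P_3)E+(1-P_4)E=E$. Then the quadratic form
\[
q(x)=\sum_{k<l}\im\ip{\zeta_k(x)}{\zeta_l(x)}
\]
takes both positive and negative values on cocycles $x\in E^4$.
\end{lemma}

\begin{proof}
Write $\omega=\im\ip\cdot\cdot$. Given $x_1,x_2$, put $y=(1-P_1)x_1$ and
\[
e=\zeta_1+\dots+\zeta_4=y+x_2-P_2x_2 .
\]
The terms of $q$ with $k<l\le4$ add up to
\begin{equation}\label{eq:q1}
q_1=\omega(x_1+P_1x_1,\,x_2)-\omega(x_1,P_1x_1)-\omega(y+x_2,\,P_2x_2).
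\end{equation}
By the open mapping theorem we can complete $(x_1,x_2)$ to a cocycle $x$ with $x_3,x_4=O(\norm e)$. The terms with $k\le4<l$ then add up to $\omega(e,-e)=0$, so $q(x)=q_1+O(\norm e^2)$. It is thus enough to find, for small real $\tau$ of either sign, vectors $x_1,x_2$ such that
\begin{equation}\label{eq:goal}
e=O(|\tau|),\qquad q_1/\tau\ge1-O(|\tau|).
\end{equation}
The constants may depend on the $P_j$.

Suppose first that $1$ lies in the spectrum of $P_1$. Take a unit vector $x_1$ with $\norm y\le\tau^2$, and let $x_2=i\tau x_1$. Then $e=O(|\tau|)$, and \eqref{eq:q1} gives $q_1=2\tau+O(\tau^2)$.

Otherwise $\kappa=-i(1+P_1)(1-P_1)^{-1}$ is a bounded self-adjoint operator, and $y$ can be prescribed freely. From $x_1+P_1x_1=i\kappa y$ and $x_1-P_1x_1=y$ we get
\[
\omega(x_1+P_1x_1,x_2)=-\re\ip{\kappa y}{x_2},\qquad\omega(x_1,P_1x_1)=\tfrac12\ip y{\kappa y}.
\]
Therefore
\[
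q_1=\tfrac12\ip{x_2}{\kappa x_2}-\tfrac12\ip{y+x_2}{\kappa(y+x_2)}-\omega(y+x_2,P_2x_2).
\]
Let $x_2$ be a unit vector and choose $y$ so that $y+x_2=(1+i\tau)P_2x_2$. Then $e=i\tau P_2x_2$ and
\[
q_1=\tau+\tfrac12\bigl(\ip{x_2}{\kappa x_2}-\ip{P_2x_2}{\kappa P_2x_2}\bigr)+O(\tau^2).
\]
If $\tau>0$, choose $x_2$ with $\ip{x_2}{\kappa x_2}$ within $\tau^2$ of the top of the spectrum of $\kappa$. The bracket is then at least $-\tau^2$. If $\tau<0$, use the bottom of the spectrum, so that the bracket is at most $\tau^2$. In both cases \eqref{eq:goal} holds.
\end{proof}

\subsection{Solving the second order equation}\label{sec:proofsecond}
Let $B_{\mathrm{sa}}$ denote the space of self-adjoint elements of $B$.

\begin{proposition}\label{prop:cone}
For $u,v$ as in Theorem \ref{thm:second}, the set
\[
\mathcal C=\{D_ux+\Omega(z)\ :\ x\in B_{\mathrm{sa}}^4,\ z\in B^4,\ D_{v,u}z=0\}
\]
is dense in $B_{\mathrm{sa}}$.
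\end{proposition}

\begin{proof}
Let $s_1,s_2$ be isometries with orthogonal ranges which commute with $v$. If $z,z'$ are cocycles, so is $s_1z+s_2z'$, and
\[
\Omega(s_1z+s_2z')=\Omega(z)+\Omega(z').
\]
Also $\Omega(tz)=t^2\Omega(z)$ for real $t$. Thus $\mathcal C$ is a convex cone.

Suppose that it is not dense. By the Hahn--Banach theorem there is a non-zero bounded hermitian functional $\varphi$ on $B$ which is non-negative on $\mathcal C$. It vanishes on the linear subspace $D_u(B_{\mathrm{sa}}^4)$, so it is $u$-invariant. Let $\varphi=\varphi_+-\varphi_-$ be its Jordan decomposition, with $\varphi_\pm$ positive and $\norm\varphi=\norm{\varphi_+}+\norm{\varphi_-}$. Since this decomposition is unique, $\varphi_+$ and $\varphi_-$ are $u$-invariant.

Let $E_\pm$ be the Hilbert spaces obtained from $B$ with the inner products $\varphi_\pm(z^*z')$. At least one of them is non-zero. The maps \eqref{eq:action} induce unitaries $P_j$ on $E_\pm$. The map $R$ of Proposition \ref{prop:R} induces bounded maps on $E_\pm$ with $DR=\mathrm{id}$, so $(1-P_3)E_\pm+(1-P_4)E_\pm=E_\pm$. Let $q_\pm$ be the corresponding forms of Lemma \ref{lem:sign}. For each cocycle $z\in B^4$, with images $z_\pm\in E_\pm^4$, we have
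\begin{equation}\label{eq:positive}
q_+(z_+)-q_-(z_-)=\varphi(\Omega(z))\ge0 .
\end{equation}

We claim that these pairs $(z_+,z_-)$ are dense among all pairs of cocycles. Given $\theta>0$, choose a self-adjoint contraction $b$ with $\varphi(b)>\norm\varphi-2\theta$, and put $a=(1+b)/2$. Then $\varphi_+(1-a)+\varphi_-(a)<\theta$. For $y\in B$ it follows that
\[
\norm{ya-y}_{\varphi_+}^2\le\theta\norm y^2,\qquad\norm{ya}_{\varphi_-}^2\le\theta\norm y^2 .
\]
So the closure of the image of $B$ in $E_+\oplus E_-$ contains $E_+\oplus0$, and hence it is the whole space. Now $\mathrm{id}-RD$ is a projection onto the cocycles, both on $B^4$ and on $(E_+\oplus E_-)^4$. It is bounded on the latter space, and it commutes with the natural map from the former. This proves the claim.

The inequality in \eqref{eq:positive} therefore holds for every pair of cocycles in $E_+^4$ and $E_-^4$. In particular $q_+\ge0$ and $q_-\le0$ on cocycles, contrary to Lemma \ref{lem:sign}.
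\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By Proposition \ref{prop:cone} there are $x\in B_{\mathrm{sa}}^4$ and a cocycle $z\in B^4$ with
\begin{equation}\label{eq:approx}
\norm{D_ux+\Omega(z)-iF}\le\tfrac14 .
\end{equation}
They can be chosen with norms bounded in terms of $\eps$ alone. If not, there would be for each $n$ an algebra $B_n$, with data satisfying the hypotheses for the same $\eps$, in which \eqref{eq:approx} has no solution of norm at most $n$. All the data, including the isometries and the elements $h_3,h_4$, are contractions. They therefore define data satisfying the hypotheses in the $C^*$-algebra $\prod_nB_n$ of bounded sequences. A solution of \eqref{eq:approx} in this algebra gives solutions in all the $B_n$ with a common bound, a contradiction.

Define $Z$ by \eqref{eq:Z}. Proposition \ref{prop:R}, applied to the pair $v,v$, gives $x'\in B^4$ with $D_vx'=-\Theta(z)$ and $\norm{x'}\le36\eps^{-2}\norm{\Theta(z)}$. We may replace $x'$ by its skew-adjoint part. Put $Y=(-ix)\oplus x'$. By \eqref{eq:Omega},
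\[
D_{u\oplus v}Y+Q_{u\oplus v}(Z)=-i\bigl(D_ux+\Omega(z)\bigr)\oplus0,
\]
and the theorem follows from \eqref{eq:approx}.
\end{proof}

\section{The commutator map on a Hilbert space}\label{sec:open}

For operators or tuples we write $a\equiv b$ if the difference is compact. Theorem \ref{thm:path} requires a sink as a direct summand. Voiculescu's theorem will make room for one inside $H$. Creating the sink is a small perturbation but not a compact one, so in the compact case we afterwards cut the whole deformation off. Both operations introduce errors, which can be made as small as we please.

\begin{proposition}\label{prop:step}
For every $r>0$ there is $\delta(r)>0$ with the following property. Let $u$ be a tuple in $\B(H)$ and let $w\in\U(H)$ satisfy $\norm{c(u)-w}\le\delta(r)$. Then for every $\eta>0$ there is a tuple $u'$ with
\[
\norm{u'-u}<r,\qquad\norm{c(u')-w}<\eta .
\]
If $c(u)\equiv w$, we can arrange that $u'\equiv u$.
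\end{proposition}

\begin{proof}
Put $t_0=\min(r/4,1/16)$ and $\eps=t_0/4$. Let $\delta_1,C_1$ be the constants of Corollary \ref{cor:IFT} for $\eps$, and let $\delta_2,C_2$ be those of Theorem \ref{thm:path} for $\eps/2$. Choose $\delta=\delta(r)\le\min(1,\delta_1,\delta_2)$ so that $C_1\delta+C_2\sqrt\delta\le r/4$.

Let $A$ be the $C^*$-algebra generated by $w$ and the entries of $u$. As $H$ is infinite-dimensional, $1\notin\K$. Hence $A$ has a unital representation $\pi_0$ on a separable Hilbert space $H_0\ne0$ which vanishes on $A\cap\K$. Let $\pi=\pi_0\otimes1\otimes1$ act on $L=H_0\otimes\ell^2\otimes\ell^2$, and put
\[
\tilde u=u\oplus\pi(u),\qquad\tilde w=w\oplus\pi(w).
\]
By Theorem \ref{thm:Voiculescu} there is a unitary $W\colon H\oplus L\to H$ such that $W\tilde uW^*-u$ and $W\tilde wW^*-w$ are compact and of norm less than $\min(r/4,\eta/2)$.

By Lemma \ref{lem:sigma}, $v^0=\pi_0(u)\otimes\sigma(t_0)$ is an $\eps$-sink on $H_0\otimes\ell^2$, with $c(v^0)=\pi_0(c(u))\otimes1$. Corollary \ref{cor:IFT} gives an $\eps/2$-sink $v^1$ with
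\[
c(v^1)=\pi_0(w)\otimes1,\qquad\norm{v^1-v^0}\le C_1\delta .
\]
If $c(u)\equiv w$ we take $v^1=v^0$.

Choose a unitary identification of $H$ with $L$, so that $H\oplus L=H_0\otimes\ell^2\otimes(\ell^2\oplus\ell^2)$. Let $\cN=1\otimes1\otimes\B(\ell^2\oplus\ell^2)$, and let $f\in\cN$ be the projection onto the second summand $L$. The $\eps/2$-sink $v=v^1\otimes1_{\ell^2\oplus\ell^2}$ commutes with $\cN$, and the tuple $\hat u=u\oplus(v^1\otimes1_{\ell^2})$ agrees with it on $f$. Put $F=\log(w\,c(u)^{-1})$ and apply Theorem \ref{thm:path} to the path
\[
w(s)=e^{sF}c(u)\oplus\pi(w),
\]
which runs from $c(\hat u)$ to $\tilde w$. We obtain a path $\hat u(s)$ starting at $\hat u$, with $c(\hat u(s))=w(s)$ and
\[
\norm{\hat u(s)-\tilde u}\le t_0+C_1\delta+C_2\sqrt\delta\le r/2 .
\]
The tuple $u'=W\hat u(1)W^*$ proves the first assertion.

Now suppose that $c(u)\equiv w$, so that $F$ is compact. The path
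\[
u\oplus\bigl(\pi_0(u)\otimes\sigma(t)\otimes1\bigr),\qquad0\le t\le t_0,
\]
runs from $\tilde u$ to $\hat u$, and $c$ is constant along it. Follow it by $\hat u(s)$. The resulting path stays within $r/2$ of $\tilde u$, and along it $c$ is constant modulo compact operators and ends at $\tilde w$. By Lemma \ref{lem:cutoff} there is a tuple $u''\equiv\tilde u$ with $\norm{u''-\tilde u}<3r/4$ and $\norm{c(u'')-\tilde w}<\eta/2$. Take $u'=Wu''W^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Put $r_n=2^{-n}r$ and $\delta=\delta(r_1)$. Starting with $u^{(0)}=u$, Proposition \ref{prop:step} gives successively tuples $u^{(n)}$ with
\[
\norm{u^{(n)}-u^{(n-1)}}<r_n,\qquad\norm{c(u^{(n)})-w}<\min\bigl(\delta(r_{n+1}),1/n\bigr).
\]
They converge in norm to a tuple $u'$ with $c(u')=w$ and $\norm{u'-u}<r$. If $c(u)\equiv w$, then inductively we can take $u^{(n)}\equiv u$, since this implies $c(u^{(n)})\equiv w$. As $\K$ is closed, $u'\equiv u$.
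\end{proof}

\begin{remark}
Our proof gives no explicit value for $\delta$, because the constant $M$ in Theorem \ref{thm:second} is obtained by contradiction. For fixed $g$, the inequality $\norm{c(u')-1}\le2g\norm{u'-1}^2$ shows that $\delta$ can be at best of order $r^2$.
\end{remark}

\section{Representations of $\pi_1(X)$ in the Calkin algebra}\label{sec:calkin}

Because $\delta$ in Theorem \ref{thm:open} is independent of $u$, the smallness hypothesis can be dropped when the error is compact.

\begin{theorem}\label{thm:relative}
Let $g\ge2$. If $u\in\U(H)^{2g}$ and $w\in\U(H)$ satisfy $c(u)\equiv w$, then there is $u'\in\U(H)^{2g}$ with $u'\equiv u$ and $c(u')=w$.
\end{theorem}

\begin{proof}
The unitary $w\,c(u)^{-1}$ lies in $1+\K$. By the spectral theorem it equals $e^F$ for a compact skew-adjoint $F$. Let $\delta$ correspond to $r=1$ in Theorem \ref{thm:open}, and choose a positive integer $N\ge\norm F/\delta$. Apply that theorem $N$ times, with the successive targets $e^{kF/N}c(u)$ for $k=1,\dots,N$.
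\end{proof}

A homomorphism from $\pi_1(X)$ to the unitary group of a $C^*$-algebra is the same thing as a tuple $u$ with $c(u)=1$, so the lifting theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
A unitary of $\cQ$ lifts to a unitary operator if and only if its index is zero. The condition is therefore necessary. If it holds, lift the images of the generators to a tuple $u$. Then $c(u)\equiv1$, and Theorem \ref{thm:relative} with $w=1$ gives a representation lifting $\rho$.
\end{proof}

Since $w$ is arbitrary, the same argument applies to other groups whose presentation contains two handles.

\begin{corollary}
Let $\Gamma$ be a cocompact Fuchsian group whose quotient surface has genus at least two, or the fundamental group of a connected sum of at least five projective planes. A homomorphism $\rho\colon\Gamma\to\U(\cQ)$ lifts to $\U(H)$ if and only if every $\rho(\gamma)$ has index zero.
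\end{corollary}

\begin{proof}
The group $\Gamma$ is obtained from a free product $\Lambda$ of cyclic groups by adding four generators and one relation $[a_1,b_1][a_2,b_2]=\ell$, with $\ell\in\Lambda$. A unitary of $\cQ$ whose $m$th power is $1$ lifts to a unitary with the same property, by lifting its spectral projections. So if the indices vanish, the induced homomorphism of $\Lambda$ lifts. Apply Theorem \ref{thm:relative} with $g=2$, taking for $w$ the image of $\ell$ under this lift.
\end{proof}

\section{The case $g=1$}\label{sec:torus}

The following classical example (see \cite{BDF,BO}) shows that the hypothesis on the genus is needed in both main theorems.

\begin{example}
Let $T_n$ be the weighted shift $T_ne_k=\min(k/n,1)\,e_{k+1}$, $k\ge1$. Its image in $\cQ$ is a unitary of index $-1$, and $T_n^*T_n-T_nT_n^*$ is compact of norm at most $2/n$. The unitaries $U_n=e^{i\re T_n}$ and $V_n=e^{i\im T_n}$ commute modulo $\K$, and $[U_n,V_n]\to1$.

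Fix a continuous real function $h$ on the circle with $h(e^{it})=t$ for $|t|\le1$. If $U',V'$ are commuting unitaries, then $N=h(U')+ih(V')$ is normal. If moreover $(U',V')$ were a compact perturbation of $(U_n,V_n)$, or were within a sufficiently small distance of it independent of $n$, then $N$ would be Fredholm of index $-1$. This is impossible for a normal operator.

In genus two, by contrast, Theorem \ref{thm:relative} shows that $(U_n,V_n,1,1)$ is a compact perturbation of a representation.
\end{example}

Theorem \ref{thm:relative} fails in genus one even for the trivial tuple.

\begin{proposition}
Every element of the group $\U(H)\cap(1+\K)$ is a product of two commutators in that group. An element $w$ for which $w-1$ has rank one is not a single commutator in that group.
\end{proposition}

\begin{proof}
The first assertion is Theorem \ref{thm:relative} with $g=2$ and $u=(1,1,1,1)$.

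Suppose that $w=[a,b]$ with $a\in1+\K$, and let $\xi$ span the range of $w-1$. Put $x=a^{-1}$, so that $xw=bxb^{-1}$. Let $H_1$ be the smallest reducing subspace for $x$ which contains $\xi$. It also reduces $xw$, and $x=xw$ on $H_1^\perp$. No eigenvector of $x$ in $H_1$ is orthogonal to $\xi$.

If $\eta,\eta'\in H_1$ were eigenvectors of $x$ and $xw$ with the same eigenvalue, then $\ip\eta{(w-1)\eta'}=0$. This forces $\eta'\perp\xi$, which makes $\eta'$ an eigenvector of $x$, a contradiction. So $x$ and $xw$ have no common eigenvalue on $H_1$. On the other hand, every eigenvalue different from $1$ has the same finite multiplicity for $x$ and $xw$ on $H$, hence on $H_1$. Both operators are diagonalizable, so both are the identity on $H_1$. This contradicts $w\xi\ne\xi$.
\end{proof}

\appendix

\section{Absorption and cut-off}

We use the non-commutative Weyl--von Neumann theorem in the following form.

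\begin{theorem}[Voiculescu \cite{V76}; see also \cite{Arveson}]\label{thm:Voiculescu}
Let $A\subset\B(H)$ be a separable $C^*$-algebra containing $1$. Let $\pi$ be a unital representation of $A$ on a separable Hilbert space $L$ which vanishes on $A\cap\K$. Then there are unitaries $W_n\colon H\oplus L\to H$ such that, for every $a\in A$, the operators $W_n(a\oplus\pi(a))W_n^*-a$ are compact and tend to zero in norm.
\end{theorem}

The second fact converts a path into a compact perturbation by substituting a quasicentral approximate unit for its parameter, as in the construction of Connes and Higson \cite{CH}.

\begin{lemma}\label{lem:cutoff}
Let $u(s)$, $0\le s\le1$, be a norm-continuous path of tuples in $\B(H)$ with $c(u(s))\equiv c(u(0))$ for all $s$. For every $\eta>0$ there is a tuple $u''\equiv u(0)$ such that
\[
\norm{c(u'')-c(u(1))}<\eta,\qquad\norm{u''-u(0)}<\sup_s\norm{u(s)-u(0)}+\eta .
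\]
\end{lemma}

\begin{proof}
Let $A$ be the separable $C^*$-algebra generated by $\K$ and the entries of all the $u(s)$. By \cite{Arveson} there are compact operators $0\le\chi_n\le1$ with $\norm{\chi_nk-k}\to0$ for $k\in\K$ and $\norm{\chi_na-a\chi_n}\to0$ for $a\in A$. Put $A_\infty=\ell^\infty(A)/c_0(A)$, with ideal $\K_\infty=\ell^\infty(\K)/c_0(\K)$. The class $\chi$ of $(\chi_n)$ commutes with the constant sequences. Hence there is a unital $*$-homomorphism
\[
\Psi\colon C([0,1],A)=C([0,1])\otimes A\longrightarrow A_\infty,\qquad\Psi(h\otimes a)=h(\chi)a .
\]
It has two properties, each of which can be checked on elementary tensors: if $a(0)=0$ then $\Psi(a)\in\K_\infty$, and if $a$ takes values in $\K$ then $\Psi(a)=a(1)$.

By the first, $\Psi(u_j)u_j(0)^*$ is a unitary in $1+\K_\infty$. By polar decomposition it is represented by a sequence of unitaries in $1+\K$. Thus $\Psi(u)$ is represented by tuples $u^{(n)}\equiv u(0)$, and
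\[
\limsup_n\norm{u^{(n)}-u(0)}\le\sup_s\norm{u(s)-u(0)} .
\]
The second property, applied to $s\mapsto c(u(s))-c(u(0))$, gives $c(\Psi(u))=c(u(1))$. In other words $c(u^{(n)})\to c(u(1))$. Take $u''=u^{(n)}$ with $n$ large.
\end{proof}

\end{document}
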